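# Which small categories satisfy the homotopical Dold–Kan correspondence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the small categories $A$ whose abelian presheaves, localized at the homology isomorphisms, form the non-negative derived category of abelian groups. This happens exactly when $A$ is acyclic, every homology type occurs, and every homology class is spherical. The equivalence then always lifts to $\infty$-categories. For categories of finite type, the condition amounts to the acyclicity of $A$ and of an explicit family of dualizing presheaves, and also to the absence of exotic homology operations. It follows that Thompson's group $V$ satisfies the correspondence. We also construct a category whose presheaves of sets model homotopy types but whose abelian presheaves do not model homology types.

## Introduction

In *Pursuing Stacks* [Gro], Grothendieck asks twice which small categories can replace the simplex category $\Delta$. The first question concerns presheaves of sets and homotopy types, and it leads to test categories. The second concerns abelian presheaves and chain complexes, and it calls for a Dold–Kan correspondence up to homotopy. We answer the second question in the form given to it by Hubert [Hub25, Hub26].

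### Homologically pseudo-test categories

Let $\mathsf{Hotab}$ be the non-negative derived category of abelian groups. For a small category $A$, deriving the colimit of abelian presheaves gives a functor $\mathrm H_A:\widehat A^{\mathsf{ab}}\to\mathsf{Hotab}$. Let $\mathcal W^{\mathsf{ab}}_A$ be the class of morphisms that it inverts, and $\mathsf{Hotab}_A$ the corresponding localization. The category $A$ is *homologically pseudo-test* if the induced functor
$$\overline{\mathrm H}_A:\mathsf{Hotab}_A\longrightarrow\mathsf{Hotab}$$
is an equivalence.

Hubert [Hub26] proves this for the test categories on which $\mathcal W^{\mathsf{ab}}_A$ agrees with the class of weak equivalences of underlying presheaves of sets. These include Joyal's category $\Theta$. His thesis [Hub25] contains further examples, such as the reflexive globular category, for which the two classes differ. The introduction of [Hub26] raises the problem of characterizing all homologically pseudo-test categories. To our knowledge, only sufficient conditions were available.

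### The characterization

We say that $A$ is *acyclic* if it has the integral homology of a point, and that an abelian presheaf is *acyclic* if its homology vanishes. A morphism $C\to \mathrm H_A(X)$ is *spherical* if it is induced by a morphism of presheaves $Y\to X$, where the homology of $Y$ is $C$ up to a free summand in degree $0$ (see 2.1).

**Theorem (2.7).** *For any small category $A$, the following conditions are equivalent:*

1. *$A$ is homologically pseudo-test;*
2. *$\overline{\mathrm H}_A$ is full and essentially surjective;*
3. *$A$ is acyclic and, for every abelian group $M$ and every $n\geq0$, the complex $M[n]$ is the homology of an abelian presheaf and every morphism $M[n]\to\mathrm H_A(X)$ is spherical;*
4. *homology identifies the $\infty$-categorical localization of $\widehat A^{\mathsf{ab}}$ at $\mathcal W_A^{\mathsf{ab}}$ with the non-negative derived $\infty$-category.*

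Condition (3) makes no reference to the localization $\mathsf{Hotab}_A$. The difficulty is that an arbitrary $A$ supplies no cylinders or cones. We get around this by formally subtracting free summands in degree $0$, which always produces a category of fibrant objects.

Under a finiteness hypothesis, the criterion becomes a vanishing condition. We say that $A$ is *of finite type* if the constant functor $\mathbb Z:A\to\mathsf{Ab}$ has a resolution by finite sums of functors $\mathbb Z^{(\mathrm{Hom}(a,-))}$. For an abelian group $M$, define the *dualizing presheaves* by
$$D^q(M):a\longmapsto{\varprojlim_{b\in A}}^{\,q}\;M^{(\mathrm{Hom}(a,b))}.$$

**Theorem (3.8).** *For a small category $A$ of finite type, the following conditions are equivalent:*

1. *$A$ is homologically pseudo-test;*
2. *$A$ is acyclic, and $D^q(\mathbb Z/m)$ is acyclic for all $q,m\geq0$;*
3. *there are no exotic homology operations on abelian presheaves.*

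Condition (3), made precise in 3.4, says that the only natural operations into integral homology, from integral or mod $m$ homology, are the multiples of the identities and of the Bocksteins.

The finiteness hypothesis cannot be dropped from the equivalence of (1) and (2). We do not know whether it can be dropped from the equivalence of (1) and (3).

### Homotopy types and homology types

Recall that $A$ is *pseudo-test* if the category of elements induces an equivalence from the homotopy category of presheaves of sets on $A$ to the category $\mathsf{Hot}$ of homotopy types. One might expect a category that models homotopy types to model homology types as well. In fact neither property implies the other.

**Theorem (4.3 and 5.3).** *Thompson's group $V$, regarded as a category with one object, is homologically pseudo-test but not pseudo-test. There is a category, obtained from $\Delta$ by adding two objects, which is pseudo-test but not homologically pseudo-test.*

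### Structure of the paper

Section 1 collects facts on homology and localization. Section 2 proves the general criterion, and Section 3 the criterion in finite type. Section 4 gives applications. Section 5 constructs the counterexample.

### Acknowledgment

The homology functor and integrators are due to Grothendieck, and we use them as presented in [Hub26]. The matrix argument of Lemma 1.4 comes from the theory of Cohn localization [Mlc, Sch]. Section 2 relies on Cisinski's approximation theorem. The presheaves $D^q$ generalize the dualizing modules of Bieri and Eckmann [BE], and the functor $T$ of Section 3 is a form of the Auslander–Bridger transpose [AB].

### Notation

We write $\mathsf{Ch}_+$ for the category of non-negative chain complexes of abelian groups, and $\mathcal D$ for its $\infty$-categorical localization at the quasi-isomorphisms. The complex $M[n]$ is the group $M$ placed in degree $n$, and $M[0]$ is often written $M$. The constant presheaf with value $M$ is $M_A$. We write $M^{(S)}$ for a direct sum of copies of $M$ indexed by $S$, and $\mathbb Z/0=\mathbb Z$. Objects are identified with representable presheaves. Localizations are formed in a larger universe.

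## 1. Preliminaries on homology and localization

**1.1.** An *integrator* on $A$ is a projective resolution $L$ of the constant functor $\mathbb Z:A\to\mathsf{Ab}$. For an abelian presheaf $X$, the tensor product of functors
$$H(X)=X\odot_AL$$
is a complex representing $\mathrm H_A(X)$. We fix $L$ and write $H_n(X)$ for the homology groups of $H(X)$. The elements of $\mathcal W_A^{\mathsf{ab}}$ are called *weak equivalences*. We use the following facts [Hub26, §§2–3].

- The functor $H:\widehat A^{\mathsf{ab}}\to\mathsf{Ch}_+$ is exact and cocontinuous.
- The functor $H_0$ is the colimit, so it is left adjoint to $M\mapsto M_A$.
- If $P$ is projective, then $H_0(P)$ is free and $H(P)\to H_0(P)$ is a quasi-isomorphism.
- For a presheaf of sets $S$, the complex $H(\mathbb Z^{(S)})$ computes the homology of $A/S$.

**1.2.** The category $A$ is acyclic when the augmentation $H(\mathbb Z_A)\to\mathbb Z$ is a quasi-isomorphism. In that case $H(M_A)\to M$ is a quasi-isomorphism for every $M$, by universal coefficients. Hence $P\to H_0(P)_A$ is a weak equivalence for every projective $P$.

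We will also use that every object $C$ of $\mathsf{Hotab}$ is isomorphic to $\bigoplus_nH_n(C)[n]$.

**1.3.** Let $\gamma:\widehat A^{\mathsf{ab}}\to\mathcal L_A$ be the $\infty$-categorical localization at the weak equivalences, and $\mathbf H:\mathcal L_A\to\mathcal D$ the functor induced by $H$. On homotopy categories, $\mathbf H$ induces $\overline{\mathrm H}_A$.

The direct sum functor preserves weak equivalences and is adjoint to the diagonal on both sides. These adjunctions pass to the localization [Cis, §7.1]. It follows that $\mathcal L_A$ is additive, and that $\gamma$ and $\mathbf H$ are additive functors.

**Lemma 1.4.** *Every morphism $X\to X'$ of $\mathsf{Hotab}_A$ has the form $gw^{-1}f$ for a diagram of abelian presheaves*
$$X\xrightarrow{\,f\,}Y_1\xleftarrow{\,w\,}X_1\xrightarrow{\,g\,}X'$$
*in which $w$ is a weak equivalence. The functor $\mathbf H$ is conservative.*

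*Proof.* The morphisms of this form include the morphisms of presheaves and the inverses of weak equivalences. They are stable under composition, because
$$(g'w'^{-1}f')(gw^{-1}f)=\begin{pmatrix}0&g'\end{pmatrix}\begin{pmatrix}w&0\\-f'g&w'\end{pmatrix}^{-1}\begin{pmatrix}f\\0\end{pmatrix}$$
and the triangular matrix is a weak equivalence. This proves the first assertion.

Now consider the morphism of presheaves
$$m=\begin{pmatrix}w&f\\g&0\end{pmatrix}:X_1\oplus X\longrightarrow Y_1\oplus X'.$$
Once $w$ is invertible, elementary operations transform $m$ into the diagonal matrix with entries $w$ and $-gw^{-1}f$. If $\overline{\mathrm H}_A(gw^{-1}f)$ is invertible, then $m$ is therefore a weak equivalence. So $m$ is invertible in $\mathsf{Hotab}_A$, and hence so is $gw^{-1}f$. ∎

We regard $\mathsf{Ch}_+$ as a category of fibrant objects in the sense of Brown [Bro73], the fibrations being the maps that are surjective in positive degrees.

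**Theorem 1.5 (Cisinski).** *Let $\mathcal C$ be a category of fibrant objects, and let $h:\mathcal C\to\mathsf{Ch}_+$ preserve the final object, fibrations and pullbacks of fibrations. Assume that:*

1. *a morphism $f$ is a weak equivalence if and only if $h(f)$ is a quasi-isomorphism;*
2. *for every morphism $u:C\to h(\xi)$ of $\mathsf{Hotab}$, there are a morphism $f:\zeta\to\xi$ of $\mathcal C$ and an isomorphism $\theta:C\to h(\zeta)$ of $\mathsf{Hotab}$ such that $h(f)\theta=u$.*

*Then $h$ identifies the $\infty$-categorical localization of $\mathcal C$ with $\mathcal D$.*

*Proof.* See [Cis, 7.6.15]. ∎

## 2. Spherical classes and the general criterion

**Definition 2.1.** A morphism $u:C\to H(X)$ of $\mathsf{Hotab}$ is *spherical* if there are a morphism of abelian presheaves $f:Y\to X$, a free abelian group $V$ and an isomorphism $C\oplus V[0]\simeq H(Y)$ in $\mathsf{Hotab}$, such that the restriction of $H(f)$ to $C$ is $u$.

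The functor $H$ commutes with sums. So if all morphisms $M[n]\to H(X)$ are spherical, then all morphisms $C\to H(X)$ are spherical.

**Proposition 2.2.** *If $\overline{\mathrm H}_A$ is full and essentially surjective, then $A$ is acyclic and every morphism $C\to H(X)$ is spherical.*

*Proof.* The functor $\mathrm{Hom}(-,\mathbb Z_A)=\mathrm{Hom}(H_0(-),\mathbb Z)$ inverts weak equivalences. By Lemma 1.4, every morphism $X\to\mathbb Z_A$ of $\mathsf{Hotab}_A$ therefore comes from a morphism of presheaves. By fullness, the first of the two maps
$$\mathrm{Hom}(X,\mathbb Z_A)\longrightarrow\mathrm{Hom}_{\mathsf{Hotab}}(H(X),H(\mathbb Z_A))\longrightarrow\mathrm{Hom}_{\mathsf{Hotab}}(H(X),\mathbb Z)$$
is surjective. Their composite is the adjunction bijection, so the second map is bijective. Every complex is isomorphic to some $H(X)$. The Yoneda lemma then shows that $H(\mathbb Z_A)\to\mathbb Z$ is an isomorphism.

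Let $u:C\to H(X)$ be a morphism. We may assume that $C=H(Y)$ and that $u$ is the image of a zigzag $Y\xrightarrow{f}Y_1\xleftarrow{w}X_1\xrightarrow{g}X$. Choose an epimorphism $\pi:P\to Y_1$ with $P$ projective, and put
$$Z=(Y\oplus P)\times_{Y_1}X_1 .$$
The sequence $0\to Z\to Y\oplus P\oplus X_1\to Y_1\to0$ is exact and $w$ is a weak equivalence. Hence $Z\to Y\oplus P$ is a weak equivalence, and $H(Z)\simeq C\oplus H_0(P)$. On the summand $C$, the composite $Z\to X_1\to X$ induces $H(g)H(w)^{-1}H(f)=u$. ∎

**2.3.** For the converse we enlarge the category of abelian presheaves. Let $\mathcal C$ be the category of triples $\xi=(X,V,\varphi)$, where $X$ is an abelian presheaf, $V$ is a free abelian group and $\varphi:H_0(X)\to V$ is a homomorphism. Equivalently, $\varphi$ is a morphism $X\to V_A$. The morphisms of $\mathcal C$ are the compatible pairs of morphisms. Put
$$h(\xi)=\ker\big(H(X)\to V[0]\big),\qquad V_\xi=\operatorname{Im}\varphi .$$
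The group $V_\xi$ is free, so the natural exact sequence of complexes
$$0\longrightarrow h(\xi)\longrightarrow H(X)\longrightarrow V_\xi[0]\longrightarrow0\tag{2.3.1}$$
splits.

A morphism $f$ of $\mathcal C$ is a *weak equivalence* if $h(f)$ is a quasi-isomorphism. It is a *fibration* if its presheaf component is an epimorphism.

**Proposition 2.4.** *With these classes, $\mathcal C$ is a category of fibrant objects. The functor $h$ preserves finite limits and fibrations.*

*Proof.* Subgroups of free abelian groups are free. So $\mathcal C$ has finite limits, computed componentwise. Since $H$ is exact, $h$ preserves finite limits and fibrations.

Every object is fibrant, and fibrations are stable under composition and pullback. Trivial fibrations are stable under pullback, because this is true in $\mathsf{Ch}_+$.

It remains to factor a morphism $\xi\to\xi'=(X',V',\varphi')$. Choose an epimorphism $P\to X'$ with $P$ projective. It extends uniquely to a morphism from $\pi=(P,H_0(P),\mathrm{id})$ to $\xi'$. The complex $h(\pi)$ is exact. Hence $\xi\to\xi\oplus\pi\to\xi'$ is a weak equivalence followed by a fibration. ∎

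**Proposition 2.5.** *If every morphism $C\to H(X)$ is spherical, then $h$ identifies the $\infty$-categorical localization of $\mathcal C$ with $\mathcal D$.*

*Proof.* We check condition (2) of Theorem 1.5. Let $\xi=(X,V,\varphi)$ and $u:C\to h(\xi)$. The composite $C\to h(\xi)\to H(X)$ is spherical, so it is induced by some $f:Y\to X$ with $H(Y)\simeq C\oplus V'$.

Let $\psi:H_0(Y)\to V'$ be the projection, and put $\zeta=(Y,V',\psi)$. The map $\varphi H_0(f)$ vanishes on $H_0(C)$, so it factors through $\psi$. This extends $f$ to a morphism $\zeta\to\xi$.

By (2.3.1), the inclusion $C\to H(Y)$ factors through an isomorphism $\theta:C\to h(\zeta)$. The morphisms $h(f)\theta$ and $u$ have the same composite with the split monomorphism $h(\xi)\to H(X)$. They are therefore equal. ∎

**Proposition 2.6.** *If $A$ is acyclic and every morphism $C\to H(X)$ is spherical, then $\mathbf H:\mathcal L_A\to\mathcal D$ is fully faithful.*

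*Proof.* Let $\mathcal L_A^\natural$ be the idempotent completion of $\mathcal L_A$ [Lur, §5.1.4]. It is additive and contains $\mathcal L_A$ as a full subcategory. As $\mathcal D$ is idempotent complete, $\mathbf H$ extends to an additive functor $\mathbf H^\natural:\mathcal L_A^\natural\to\mathcal D$. We construct an inverse of $\mathbf H^\natural$.

Let $\xi=(X,V,\varphi)$. We claim that $X\to(V_\xi)_A$ has a section in $\mathsf{Hotab}_A$. Choose an epimorphism $P\to X$ with $P$ projective. The composite $P\to X\to(V_\xi)_A$ also factors as
$$P\longrightarrow H_0(P)_A\longrightarrow(V_\xi)_A .$$
The first map is a weak equivalence by 1.2. The second is a split epimorphism because $V_\xi$ is free. This proves the claim.

In an idempotent complete additive $\infty$-category, a split epimorphism has a fibre. This fibre is a direct summand of the source and is preserved by additive functors. We thus obtain a functor
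$$k:\mathcal C\to\mathcal L^\natural_A,\qquad k(\xi)=\operatorname{fib}\big(\gamma X\to\gamma(V_\xi)_A\big),$$
and non-natural decompositions $\gamma X\simeq k(\xi)\oplus\gamma(V_\xi)_A$. By 1.2 and (2.3.1), there is a natural equivalence $\mathbf H^\natural k\simeq h$.

The functor $k$ inverts weak equivalences. Indeed, let $f:\xi\to\xi'$ be one, and let $X'$ be the presheaf component of $\xi'$. Adding to $k(f)$ the identities of $\gamma(V_\xi)_A$ and $\gamma(V_{\xi'})_A$ gives a morphism
$$\gamma\big(X\oplus(V_{\xi'})_A\big)\longrightarrow\gamma\big(X'\oplus(V_\xi)_A\big)$$
of $\mathcal L_A$ which is inverted by $\mathbf H$. It is invertible by Lemma 1.4, and so is its summand $k(f)$.

By Proposition 2.5, there is a functor $J:\mathcal D\to\mathcal L_A^\natural$ with $Jh\simeq k$. We have $\mathbf H^\natural Jh\simeq h$, and hence $\mathbf H^\natural J\simeq\mathrm{id}$. Restricting $Jh\simeq k$ to the triples $(X,0,0)$ gives $J\mathbf H\gamma\simeq\gamma$. The universal properties of the localization and of the idempotent completion then give $J\mathbf H^\natural\simeq\mathrm{id}$. Thus $\mathbf H^\natural$ is an equivalence, and $\mathbf H$ is fully faithful. ∎

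**Theorem 2.7.** *For any small category $A$, the following conditions are equivalent:*

1. *$A$ is homologically pseudo-test;*
2. *$\overline{\mathrm H}_A$ is full and essentially surjective;*
3. *$A$ is acyclic and, for every abelian group $M$ and every $n\geq0$, the complex $M[n]$ is isomorphic to some $H(Y)$ and every morphism $M[n]\to H(X)$ is spherical;*
4. *$\mathbf H:\mathcal L_A\to\mathcal D$ is an equivalence of $\infty$-categories.*

*Proof.* The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear, and $(2)\Rightarrow(3)$ is Proposition 2.2. Assume (3). Taking direct sums shows that $\mathbf H$ is essentially surjective and that all morphisms $C\to H(X)$ are spherical. Proposition 2.6 gives (4). ∎

## 3. Dualizing presheaves

**3.1.** Examples of categories of finite type are $\Delta$, finite categories, groups of type $\mathrm{FP}_\infty$, and finite products of these. The target of an aspherical functor whose source is of finite type is also of finite type, since left Kan extension along such a functor preserves integrators. This applies to $\Theta_n$, by the aspherical functor $\Delta^n\to\Theta_n$ recalled in [Hub26, §6].

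Let $A$ be of finite type. Choose an integrator with $L_q=\bigoplus_{i\in I_q}\mathbb Z^{(\mathrm{Hom}(a_i,-))}$, where each $I_q$ is finite. By the Yoneda lemma, its differentials define a cochain complex of projective abelian presheaves
$$F=\big(F^0\xrightarrow{\delta}F^1\xrightarrow{\delta}\cdots\big),\qquad F^q=\bigoplus_{i\in I_q}\mathbb Z^{(a_i)},$$
and we have
$$H(X)=\mathrm{Hom}(F,X),\qquad (M\otimes F)(a)=\mathrm{Hom}\big(L,M^{(\mathrm{Hom}(a,-))}\big).$$
Here and below, signs are chosen according to the usual conventions for tensor products and Hom complexes.

The $q$-th cohomology presheaf of $M\otimes F$ is thus $D^q(M)$. In particular, $D^q$ commutes with sums and filtered colimits. If the presheaves $D^q(\mathbb Z/m)$ are acyclic for all $m\geq0$, then $D^q(M)$ is therefore acyclic for every $M$.

Put $E^q=H_0(F^q)=\mathrm{Hom}(L_q,\mathbb Z)$. The cochain complex $E$ has finitely generated free terms and is dual to $H(\mathbb Z_A)$. The augmentation of $L$ is a cocycle $\epsilon\in E^0$. If $A$ is acyclic, then
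$$E=\mathbb Z\epsilon\oplus E',\tag{3.1.1}$$
where $E'$ is a contractible complex of free abelian groups.

**3.2.** The functor $H=\mathrm{Hom}(F,-)$ has a left adjoint $T:\mathsf{Ch}_+\to\widehat A^{\mathsf{ab}}$. Grade $C\otimes F$ by $(C\otimes F)_j=\bigoplus_{k-q=j}C_k\otimes F^q$. Then
$$TC=\operatorname{coker}\big((C\otimes F)_1\to(C\otimes F)_0\big).$$
We write $\eta:C\to H(TC)$ for the unit.

A *Moore complex of type $(M,n)$* is a free resolution of $M$ of length at most one, placed in degrees $n+1$ and $n$.

**Proposition 3.3.** *Let $A$ be acyclic and of finite type, and let $M$ be an abelian group. For each $n\geq0$, choose a Moore complex of type $(M,n)$. The following conditions are equivalent:*

1. *$D^q(M)$ is acyclic for every $q\geq0$;*
2. *for each of these complexes $C$, the unit $\eta$ induces isomorphisms on homology in positive degrees.*

*When they hold, there is an isomorphism $H(TC)\simeq C\oplus V[0]$ in $\mathsf{Hotab}$, with $V$ free, under which $\eta$ is the inclusion of $C$.*

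*Proof.* Let $C$ be of type $(M,n)$. Let $G$ be the quotient of $C\otimes F$ by its terms of negative degree. It is a bounded complex of projective presheaves. Its homology presheaf in degree $0$ is $TC$.

The terms of $F$ take free values, so $C\otimes F\to M[n]\otimes F$ is a quasi-isomorphism. The homology presheaves of
$$K=\ker(G\to TC)$$
are therefore $D^{n-j}(M)$ in degree $j$, for $1\leq j\leq n$, and zero in the other degrees.

Extend $H$ to bounded complexes of presheaves by totalization. The projection $C\otimes F\to G$ is adjoint to a map $\nu:C\to H(G)$. We have $\eta=\alpha\nu$, where $\alpha:H(G)\to H(TC)$ is the canonical map.

Since the terms of $G$ are projective, the augmentation gives a quasi-isomorphism
$$H(G)\longrightarrow(C\otimes E)_{\geq0}=C\oplus(C\otimes E')_{\geq0},$$
where the subscript denotes the quotient by the terms of negative degree. Its composite with $\nu$ is $c\mapsto c\otimes\epsilon$, the inclusion of the first summand.

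The complex $C\otimes E'$ is exact with free terms. So $(C\otimes E')_{\geq0}$ has homology only in degree $0$, and this homology $V$ is free, since it embeds in $(C\otimes E')_{-1}$. Thus $H(G)\simeq C\oplus V[0]$, and $\nu$ is the inclusion of $C$.

The kernel of the surjection $\alpha$ is $H(K)$, which has no homology in degree $0$. Hence $\alpha$ is an isomorphism on $H_0$. It follows that $\eta$ induces isomorphisms in positive degrees if and only if $\alpha$ is a quasi-isomorphism, that is, if and only if $H(K)$ is exact.

If (1) holds, then $H(K)$ is exact by induction on the truncations of $K$. This gives (2) and the last assertion.

Conversely, assume (2), and suppose that $D^q(M)$ is acyclic for $q<n-1$, where $n\geq1$. Then $H(K)\simeq H(D^{n-1}(M))[1]$, so $D^{n-1}(M)$ is acyclic. Condition (1) follows by induction on $n$. ∎

**3.4.** In this paragraph $A$ is any small category. For a complex $C$, put
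$$\Phi_C(X)=\mathrm{Hom}_{\mathsf{Hotab}}(C,H(X)).$$
For $C=\mathbb Z[n]$ this is $H_n(X)$. For $C=(\mathbb Z/m)[n]$ with $m>0$, it is the mod $m$ homology of $H(X)$ in degree $n+1$.

Evaluation on homology classes defines a map
$$H_i(C)\longrightarrow\mathrm{Nat}(\Phi_C,H_i),\tag{3.4.1}$$
where the natural transformations are those of functors on $\widehat A^{\mathsf{ab}}$. We say that *there are no exotic homology operations* if (3.4.1) is bijective for $C=(\mathbb Z/m)[n]$ and all $m,n,i\geq0$.

This holds whenever $A$ is homologically pseudo-test. Indeed, both functors invert weak equivalences, so their natural transformations can be computed on $\mathsf{Hotab}_A\simeq\mathsf{Hotab}$. There the assertion is the Yoneda lemma. In particular, every natural endomorphism of $H_n$ is then a multiple of the identity.

**Lemma 3.5.** *Let $A$ be of finite type and let $C$ be a Moore complex. For $i\geq1$, the map (3.4.1) is identified with $H_i(\eta):H_i(C)\to H_i(TC)$. Moreover, $\mathrm{Nat}(H_n,H_0)\simeq H^n(E)$.*

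*Proof.* The group $\Phi_C(X)$ consists of the chain maps $C\to H(X)$, modulo those that extend to the cone $C'$ of the identity of $C$. We therefore have an exact sequence of functors
$$\mathrm{Hom}(TC',-)\longrightarrow\mathrm{Hom}(TC,-)\longrightarrow\Phi_C\longrightarrow0 .$$
By the Yoneda lemma,
$$\mathrm{Nat}(\Phi_C,H_i)=\ker\big(H_i(TC)\to H_i(TC')\big),$$
and (3.4.1) is induced by $\eta$.

The complex $C'$ is a sum of complexes $\mathbb Z\xrightarrow{1}\mathbb Z$. The functor $T$ sends such a complex, placed in degrees $q$ and $q-1$, to $F^q$. So $TC'$ is projective, which proves the first assertion.

For $C=\mathbb Z[n]$, the map $TC\to TC'$ is $F^n/\delta F^{n-1}\to F^{n+1}$. Applying $H_0$ gives the second assertion. ∎

Proposition 3.3 produces presheaves with prescribed homology only up to a free summand in degree $0$. The next lemma will allow us to remove this summand.

**Lemma 3.6.** *Let $A$ be a small category and $D=D^0(\mathbb Z)$. If $H_0(D)=0$, then every subpresheaf $X$ of a direct sum of copies of $D$ is acyclic.*

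*Proof.* An element $s$ of $D(a)$ is a family of elements $s_b\in\mathbb Z^{(\mathrm{Hom}(a,b))}$ such that $fs_b=s_{b'}$ for every $f:b\to b'$. It is determined by $s_a$: we have $s_b=fs_a$ for any $f:a\to b$, and $s_b=0$ if there is no such $f$. The sum of the coefficients of $s_a$ defines a morphism $D\to\mathbb Z_A$. This morphism is zero, because $H_0(D)=0$.

Suppose that $s\in D(a)$ is non-zero. Let $U_a$ be the sieve of the objects that admit a morphism to $a$. If $b\in U_a$, then $s_b\neq0$, so there is also a morphism $a\to b$. Two sieves obtained in this way are therefore equal or disjoint.

The presheaf $X$ vanishes outside the union of these sieves, so it is a direct sum of presheaves each supported on one of them. The homology of a presheaf supported on a sieve is the homology of its restriction, as one sees on the Bousfield–Kan complex. It suffices to prove that the restriction of $X$ to $U_a$ is acyclic.

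Let $N=\mathrm{End}(a)$, and let $\Lambda\subset N$ be the support of $s_a$. For $m\in N$ we have $ms_a=s_a$, and hence $\Lambda\subset m\Lambda$. Since $\Lambda$ is finite, $m$ permutes $\Lambda$. In particular, $\Lambda$ is a non-empty finite semigroup, so it contains an idempotent $e$. This idempotent acts on $\Lambda$ as the identity. Therefore
$$\Gamma=Ne=eNe\subset\Lambda$$
is a finite monoid with unit $e$ and injective left translations. It is thus a group.

For any $s'\in D(a)$, the element $s'_ae$ lies in $\mathbb Z^{(\Gamma)}$, is invariant under left translations, and has coefficient sum zero. It is therefore zero. Hence $e^*$ vanishes on $D(a)$, and so on $X(a)$.

Now let $b\in U_a$ and $f:a\to b$. Composing with a morphism $b\to a$ shows that $f$ is injective on $\Lambda$. So $f\Lambda$ is the support of $s_b$, and it does not depend on $f$. For any $f':a\to b$, we can then write $f'e=f\lambda$ with $\lambda\in\Lambda$, whence $f'e=f\lambda e\in f\Gamma$. Thus $\mathrm{Hom}(a,b)e$ is a free transitive right $\Gamma$-set.

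The functor $Q:b\mapsto\mathbb Z^{(\mathrm{Hom}(a,b)e)}$ on $U_a$ is a summand of $\mathbb Z^{(\mathrm{Hom}(a,-))}$, so it is projective. Its values are free $\mathbb Z\Gamma$-modules of rank one. If $R$ is a free resolution of the trivial $\Gamma$-module $\mathbb Z$, then $Q\otimes_{\Gamma}R$ is an integrator on $U_a$. Its terms are sums of copies of $Q$, and $X\odot Q=e^*X(a)=0$. The lemma follows. ∎

**Proposition 3.7.** *Let $A$ be acyclic and of finite type, with $H_0(D^0(\mathbb Z))=0$. If $H(Y)\simeq C\oplus V[0]$ with $V$ free, then $C$ is the homology of an abelian presheaf.*

*Proof.* Lift the inclusion $V\to H_0(Y)$ to a chain map $V[0]\to H(Y)$. Its adjoint is a morphism $g:V\otimes F^0\to Y$, and $H_0(g)$ sends $v\otimes\epsilon$ to $v$.

Let $Y'$ be the pushout of $g$ and $V\otimes\delta$. There is an exact sequence
$$0\longrightarrow Z\longrightarrow V\otimes F^0\longrightarrow Y\oplus(V\otimes F^1)\longrightarrow Y'\longrightarrow0 .$$
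The presheaf $Z$ is contained in $V\otimes D^0(\mathbb Z)$, so it is acyclic by Lemma 3.6. We thus have a long exact Mayer–Vietoris sequence in homology.

In the decomposition (3.1.1), $\delta$ kills $\epsilon$ and maps $E'^0$ isomorphically onto a direct summand of $E^1$. Consequently
$$V\otimes E^0\longrightarrow H_0(Y)\oplus(V\otimes E^1)$$
is injective. Its cokernel is $H_0(C)\oplus V'$, where $V'=V\otimes(E^1/\delta E^0)$ is free.

Hence $Y\to Y'$ induces isomorphisms on homology in positive degrees. In degree $0$ it induces the map $H_0(C)\oplus V\to H_0(C)\oplus V'$ which is the identity on $H_0(C)$ and zero on $V$.

Iterate this construction. The colimit of $Y\to Y'\to Y''\to\cdots$ has the same homology groups as $C$, so its homology is isomorphic to $C$ in $\mathsf{Hotab}$. ∎

**Theorem 3.8.** *For a small category $A$ of finite type, the following conditions are equivalent:*

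1. *$A$ is homologically pseudo-test;*
2. *$A$ is acyclic, and $D^q(\mathbb Z/m)$ is acyclic for all $q,m\geq0$;*
3. *there are no exotic homology operations on abelian presheaves.*

*Proof.* The implication $(1)\Rightarrow(3)$ was proved in 3.4.

Assume (3). By Lemma 3.5, $H^0(E)\simeq\mathbb Z$ and $H^n(E)=0$ for $n>0$. So $E$ is homotopy equivalent to $\mathbb Z$, as is its dual $H(\mathbb Z_A)$. Thus $A$ is acyclic. By the same lemma, condition (2) of Proposition 3.3 holds for $M=\mathbb Z/m$. This proves (2).

Assume (2). By 3.1, $D^q(M)$ is acyclic for every abelian group $M$. Let $C$ be a Moore complex of type $(M,n)$. Proposition 3.3 gives $H(TC)\simeq C\oplus V[0]$, with $\eta$ as the inclusion of $C$.

Every morphism $u:C\to H(X)$ of $\mathsf{Hotab}$ is represented by a chain map. If $f:TC\to X$ is its adjoint, then $H(f)\eta=u$, so $u$ is spherical. By Proposition 3.7, $M[n]$ is the homology of an abelian presheaf. Condition (3) of Theorem 2.7 is satisfied, and (1) follows. ∎

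## 4. Applications

**4.1.** Let $A$ be of finite type. If $D^q(\mathbb Z)=0$ for all $q$, then $F$ is pointwise an exact complex of free abelian groups, so all the presheaves $D^q(M)$ vanish. For an injective abelian presheaf $I$, we have
$$H_q(I)=\mathrm{Hom}(D^q(\mathbb Z),I).$$
The dualizing presheaves therefore all vanish if and only if every injective abelian presheaf is acyclic.

This is the case for a local test category of finite type, and in particular for $\Delta$. Indeed, if $\Omega$ is the subobject classifier, then $\Omega\times a$ is aspherical for every object $a$ [Mal, §1.5]. So $\mathbb Z^{(\Omega)}\otimes X\to X$ is a weak equivalence for $X=\mathbb Z^{(a)}$, and hence, by resolution, for every $X$. The two truth values give a monomorphism $X\oplus X\to\mathbb Z^{(\Omega)}\otimes X$ whose two components agree on homology. If $X$ is injective, the first projection $X\oplus X\to X$ extends along this monomorphism. The identity of $H_*(X)$ is then zero.

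**Corollary 4.2.** *A group $G$ of type $\mathrm{FP}_\infty$ is homologically pseudo-test if and only if it is acyclic and*
$$H_p\big(G,\,H^q(G,(\mathbb Z/m)[G])\big)=0\qquad\text{for all }p,q,m\geq0 .$$

*Proof.* The dualizing presheaf $D^q(\mathbb Z/m)$ is the right $G$-module $H^q(G,(\mathbb Z/m)[G])$. ∎

**Example 4.3.** Thompson's group $V$ is of type $\mathrm{FP}_\infty$ and satisfies $H^*(V,\mathbb ZV)=0$ [Bro87, Theorems 4.17 and 4.21]. It is acyclic by Szymik and Wahl [SW]. By 4.1 and Theorem 3.8, it is homologically pseudo-test. Thus inverting the group homology isomorphisms in the category of $\mathbb ZV$-modules produces the $\infty$-category $\mathcal D$.

It is not pseudo-test. The final presheaf remains final after localization, so a pseudo-test category is aspherical, whereas the classifying space of $V$ is not simply connected.

**Example 4.4.** The dualizing presheaves of a homologically pseudo-test category need not vanish. Let $B$ be either $\Delta$ or the category with one object $b$ and one morphism. Let $A$ be obtained from the disjoint union $\Delta\amalg B$ by adjoining a final object $t$. Then $A$ is aspherical. Presheaves supported on the first component realize every complex.

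An integrator on $A$ is obtained from the sum of the standard integrators on $\Delta$ and $B$ by adding the generator $t$ in degree $1$. Its boundary is the difference of the two generators of degree $0$. Hence $F$ has the subcomplex $\mathbb Z^{(t)}=\mathbb Z_A$, placed in degree $1$, with quotient the sum of the complexes $F$ of $\Delta$ and $B$, extended by zero. By 4.1, the only non-zero dualizing presheaves are the $D^1(M)$.

- If $B$ is the point, then $D^1(M)=M_A/(M\otimes\mathbb Z^{(b)})$, which is acyclic. So $A$ is homologically pseudo-test, although it has injective abelian presheaves that are not acyclic.
- If $B=\Delta$, then $D^1(M)=M_A$. So $A$ is not homologically pseudo-test.

**Corollary 4.5.** *Let $A$ and $B$ be of finite type. If $A$ is homologically pseudo-test and $B$ is acyclic, then $A\times B$ is homologically pseudo-test.*

*Proof.* The product is acyclic. The external tensor product of the integrators shows that it is of finite type, with $F_{A\times B}(a,b)=F_A(a)\otimes F_B(b)$.

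Fix $b$. The complex of abelian groups $M\otimes F_B(b)$ is quasi-isomorphic to the sum of its cohomology groups $M_j$. Since the terms of $F_A$ take free values,
$$D^q_{A\times B}(M)(-,b)\simeq\bigoplus_{i+j=q}D_A^i(M_j).$$
This presheaf on $A$ is acyclic by Theorem 3.8 and 3.1. Computing homology first in the variable $a$ shows that $D^q_{A\times B}(M)$ is acyclic. Theorem 3.8 applies. ∎

**Remark 4.6.** Condition (2) of Theorem 3.8 is not sufficient without a finiteness hypothesis. The ordered set of negative integers is acyclic, and all its presheaves $D^q(M)$ vanish. But its opposite is filtered, so $H_n=0$ for $n>0$.

## 5. A pseudo-test category which is not homologically pseudo-test

The example has three degeneracies that are independent for presheaves of sets but satisfy a linear relation on their faces.

**5.1.** Consider the finite sets
$$y=\{0,z\},\qquad x=\{0,1,z_1,z_2\}.$$
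The *vertices* of $x$ are $0$ and $1$, the only vertex of $y$ is $0$, and every element of $\Delta_n$ is a vertex.

For $k\in\{1,2\}$, let $i_k:y\to x$ send $0$ to $0$ and $z$ to $z_k$. For a non-empty subset $J\subset\{1,2\}$, let $r_J:x\to y$ send $z_k$ to $z$ for $k\in J$, and all other elements to $0$.

Let $\Delta^\sharp$ be the category whose objects are $x$, $y$ and the $\Delta_n$, and whose morphisms are the following maps of sets:

- the identities and the morphisms of $\Delta$;
- the constant maps whose value is a vertex;
- the maps $i_k$, $r_J$ and $i_kr_J$.

These maps are stable under composition, because $r_Ji_k$ is the identity if $k\in J$ and is constant otherwise. The object $\Delta_0$ is final.

Give $y$ degree $1$, $x$ degree $2$ and $\Delta_n$ degree $n$. Every morphism factors uniquely as a surjection followed by an injection. Non-identity injections raise the degree, and non-identity surjections lower it. Every surjection has a section and is determined by its set of sections; for $r_J$ this set is $\{i_k\mid k\in J\}$.

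Thus $\Delta^\sharp$ is an Eilenberg–Zilber category. In such a category, each skeleton of a presheaf is obtained from the previous one by a pushout of a sum of boundary inclusions $\partial a\to a$ [Cis, §1.3]. Here $\partial a$ consists of the non-surjective maps to $a$. So $\partial\Delta_n$ is the usual union of faces, and
$$\partial y=\Delta_0,\qquad\partial x=(y\amalg_{\Delta_0}y)\amalg\Delta_0 .$$

**Lemma 5.2.** *Let $A$ be an Eilenberg–Zilber category. Let $\tau:\Phi\to\Psi$ be a natural transformation between cocontinuous functors $\widehat A\to\widehat\Delta$ that send boundary inclusions to monomorphisms. If $\tau$ is a weak equivalence on representables, then it is a weak equivalence on all presheaves.*

*Proof.* Both functors send the pushouts of the skeletal filtration to homotopy pushouts. The boundary of an object of degree $n$ is equal to its $(n-1)$-skeleton. By induction on $n$ and the gluing lemma, $\tau$ is a weak equivalence on all $n$-skeleta. Passing to the sequential colimit gives the result. ∎

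The functor sending a presheaf to the nerve of its category of elements preserves colimits and monomorphisms. Composing with it, we may apply the lemma to functors with values in any presheaf category.

**Theorem 5.3.** *The category $\Delta^\sharp$ is pseudo-test, but not homologically pseudo-test.*

*Proof.* **Presheaves of sets.** Let $\iota:\Delta\to\Delta^\sharp$ be the inclusion. Let $u:\Delta^\sharp\to\Delta$ send an object to its ordered set of vertices. Then $u\iota=\mathrm{id}$, $u(y)=\Delta_0$ and $u(x)=\Delta_1$.

Let $\tilde x=x\amalg_{\Delta_0}\Delta_1$ be the aspherical presheaf obtained by gluing the vertex $1$ of $x$ to the vertex $0$ of $\Delta_1$. The boundary inclusion of $x$ factors as
$$\partial x\xrightarrow{\,j\,}\tilde x\xrightarrow{\,p_x\,}x .$$
Here $p_x$ collapses $\Delta_1$. The monomorphism $j$ is the inclusion into $x$ on the component $y\amalg_{\Delta_0}y$, and it sends the isolated vertex to the free end of $\Delta_1$.

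Define a functor $\sigma:\Delta^\sharp\to\widehat{\Delta^\sharp}$ as follows. Put $\sigma(x)=\tilde x$. For $a\neq x$, put $\sigma(a)=a$ and $p_a=\mathrm{id}$. For a non-identity morphism $f:a\to a'$, put
$$\sigma(f)=\begin{cases}j\,f\,p_a&\text{if }a'=x,\\ f\,p_a&\text{otherwise.}\end{cases}$$
The first formula makes sense because every non-identity morphism to $x$ belongs to $\partial x$. In both cases $p_{a'}\sigma(f)=fp_a$. It follows that $\sigma$ is a functor and that $p$ is a natural transformation from $\sigma$ to the Yoneda embedding.

There is also a natural transformation $q:\sigma\to\iota u$. It is the identity on $\Delta_n$ and the unique map on $y$. On $\tilde x$, it collapses $x$ to the vertex $0$ and is the identity on $\Delta_1$. Naturality need only be checked on the vertices and on the $i_k$, where it is immediate.

Extending by colimits, we obtain natural transformations
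$$X\xleftarrow{\,p\,}\sigma_!X\xrightarrow{\,q\,}\iota_!u_!X .$$
All three functors send representables to aspherical presheaves. They also send boundary inclusions to monomorphisms:

- $\sigma_!$ sends $\partial x\to x$ to $j$, and it fixes the other boundary inclusions;
- $\iota_!u_!$ sends $\partial x\to x$ to $\partial\Delta_1\to\Delta_1$ and $\partial y\to y$ to an identity, and it fixes the others.

By Lemma 5.2, $p$ and $q$ are weak equivalences. The same lemma, applied to $\Delta$, shows that $\Delta/K\to\Delta^\sharp/\iota_!K$ is a weak equivalence for every simplicial set $K$.

Hence $\iota_!$ preserves and reflects weak equivalences, and $u_!$ preserves them. Since $u_!\iota_!\simeq\mathrm{id}$, they induce inverse equivalences of homotopy categories, compatible with the functors to $\mathsf{Hot}$. As $\Delta$ is pseudo-test, so is $\Delta^\sharp$.

**Abelian presheaves.** We construct an exotic endomorphism of $H_2$. Let $X$ be an abelian presheaf on $\Delta^\sharp$. The maps to $\Delta_0$ are split epimorphisms, so the constant presheaf $X^0$ with value $X(\Delta_0)$ is a subpresheaf of $X$.

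Let $X'\subset X$ agree with $X$ on the $\Delta_n$, and with $X^0$ on $x$ and $y$. Let $X''\subset X$ agree with $X^0$ on the $\Delta_n$, and with $X$ on $x$ and $y$. These are subpresheaves, because every morphism between a simplex and $x$ or $y$ factors through $\Delta_0$. There is a natural exact sequence
$$0\longrightarrow X^0\longrightarrow X'\oplus X''\longrightarrow X\longrightarrow0 .$$
As $\Delta^\sharp$ is acyclic, $X^0$ has homology only in degree $0$. We obtain a natural decomposition
$$H_2(X)=H_2(X')\oplus H_2(X'').$$
Let $\pi$ be the projection onto the first summand. For $X=\mathbb Z^{(\partial\Delta_3)}$, we have $X=X'$, and $\pi$ is the identity of $H_2(X)\simeq\mathbb Z$.

Now let $c:x\to y$ be the constant map, and consider
$$\rho=r_{\{1\}}+r_{\{2\}}-r_{\{1,2\}}-c\;\in\;\mathbb Z^{(y)}(x).$$
Its restrictions along $i_1$, $i_2$ and the two vertices of $x$ are zero. So $\rho$ defines a morphism
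$$R=\mathbb Z^{(x)}/\mathbb Z^{(\partial x)}\longrightarrow\mathbb Z^{(y)} .$$
The presheaf $R$ has value $\mathbb Z$ at $x$ and vanishes elsewhere. Since $\rho\neq0$, this morphism is injective.

The presheaf $\partial x$ has two aspherical components, so $H(R)\simeq\mathbb Z[1]$. Therefore $Y=\mathbb Z^{(y)}/R$ satisfies $H_2(Y)\simeq\mathbb Z$. We have $Y'=Y^0$, so $\pi$ is zero on $H_2(Y)$.

Thus $\pi$ is a natural endomorphism of $H_2$ which is not a multiple of the identity. By 3.4, $\Delta^\sharp$ is not homologically pseudo-test. ∎
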